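\documentclass{amsart}
\usepackage{amsmath,amssymb}
\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{corollary}[subsection]{Corollary}
\renewcommand{\theenumi}{\alph{enumi}}
\newcommand{\T}{\mathcal T}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\one}{\mathbf 1}
\newcommand{\Sh}{\widehat S}

\begin{document}

\title{Exact incompressibility criteria for spun-normal surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dunfield and Garoufalidis proved that a vertex spun-normal surface with nonempty boundary and a quadrilateral in every tetrahedron is essential. We give two more general criteria, each with a converse.

First, for any ideal triangulation of an irreducible manifold, we determine which maximal cones of spun-normal surfaces consist of essential surfaces. This happens exactly when certain loops in the dual graph, read off from the quadrilateral types, are homotopically nontrivial. There is also a version for Dehn fillings.

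Second, a spun-normal surface is essential if the tetrahedra in which it has no quadrilateral carry suitable angles. In a one-cusped hyperbolic manifold, every connected essential surface with boundary, other than a fiber or semi-fiber, passes this test in some ideal triangulation. Thus the test detects every strict boundary slope.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $M$ be a compact connected oriented 3-manifold bounded by one or more tori, and let $\T$ be an ideal triangulation of $M$. We call a nonempty properly embedded surface \emph{essential} if the frontier of its regular neighborhood is incompressible and boundary-incompressible, and has no component that is boundary-parallel or bounds a ball. When $M$ is hyperbolic and the edges of $\T$ are essential, every two-sided essential surface other than a fiber or semi-fiber can be made spun-normal \cite{Wal}; see also \cite{KR2}. The problem, posed in \cite{Wal}, is to recognize which spun-normal surfaces are essential.

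There are general algorithms for incompressibility \cite{Hak,Lac3}, but one would like to read the answer from the quadrilaterals. Building on work of Kabaya \cite{Kab}, Dunfield and Garoufalidis showed that a vertex surface with nonempty boundary and a quad in every tetrahedron is essential \cite[Theorem~1.1]{DG}. Brasile \cite{Bra} used tropical geometry to treat vertex surfaces that span isolated rays of the solution space. Kang and Rubinstein \cite{KR1} gave a simple proof of a criterion which also applies to closed manifolds, and Tillmann \cite[\S6.4]{Til2} showed that surfaces dual to a semi-angle structure are essential. These are sufficient conditions. Our aim is to give conditions that are also necessary.

The \emph{support} of a spun-normal surface is the set of its quad types. A nonempty support $Q$ is \emph{maximal} if no other support properly contains it. Let $C(Q)$ be the cone of nonnegative solutions to the $Q$-matching equations that are supported in $Q$. Every spun-normal surface lies in $C(Q)$ for some maximal $Q$, and a generic one has maximal support. A quad misses two edges of its tetrahedron, and we say that two faces are \emph{paired} if they share one of these edges. The pairings given by $Q$ join the edges of the dual graph of $\T$ into paths. The closed paths are the \emph{loops} of $Q$.

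\begin{theorem}\label{thm-cone}
Suppose $M$ is irreducible and $Q$ is a maximal support. The following are equivalent.
\begin{enumerate}
\item Every nonzero spun-normal surface in $C(Q)$ is essential.
\item Some spun-normal surface with support $Q$ is essential.
\item No loop of $Q$ is null-homotopic in $M$.
\end{enumerate}
\end{theorem}

The cone may have any dimension, its surfaces may be closed, and $Q$ need not have a quad in every tetrahedron.

\subsection{Dehn filling}
Let $S$ be a spun-normal surface with at least one quad. Fill some, possibly none, of the tori that $S$ meets, along the slopes of $S$. Call the result $N$, and let $\Sh\subset N$ be the capped-off surface. A tetrahedron is \emph{empty} if $S$ has no quad in it.

The complement of $\Sh$ retracts to a simple polyhedron with one vertex in each empty tetrahedron (see Section~\ref{sec-spun}). We call its 2-dimensional strata \emph{pages}. A \emph{disc page} is a page which is a disc with boundary on the singular set. It has a \emph{corner} each time its boundary passes a vertex, and each corner corresponds to an edge of an empty tetrahedron. A \emph{tube} is a disc page with no corners; the simplest one is dual to an edge of $\T$ encircled by quads. Finally, $S$ is \emph{saturated} if no spun-normal surface disjoint from $S$ has a quad in an empty tetrahedron. Disjoint surfaces can be added, so a surface with maximal support is saturated.

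\begin{theorem}\label{thm-sat}
Suppose $S$ is saturated. If it has no tube, then $\Sh$ is essential in $N$. If $N$ is irreducible, then the following are equivalent: $\Sh$ is essential; there is no tube; every loop of the support of $S$ has infinite order in $\pi_1(N)$.
\end{theorem}

\begin{corollary}\label{cor-rigid}
Suppose $S$ has boundary on an unfilled torus, and the $Q$-coordinates of every spun-normal surface disjoint from $S$ are proportional to those of $S$. Then $\Sh$ is essential in $N$.
\end{corollary}

With no fillings, the corollary contains the criterion of \cite{DG} and the case of isolated rays. It also strengthens the Dehn filling theorem of \cite{DG}, which gives the boundary slope but does not show that $\Sh$ is essential.

\subsection{Angles}
For surfaces that are not saturated we have a second test, which is a linear program. We say $S$ is \emph{angled} if the edges of the empty tetrahedra can be given angles in $[0,\pi]$ so that the three angles at each vertex of a tetrahedron sum to at most $\pi$, and the angles at the corners of each disc page sum to at least $2\pi$. For instance, this holds if every disc page has at least six corners.

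\begin{theorem}\label{thm-angle}
If $S$ is angled, then $\Sh$ is essential in $N$.
\end{theorem}

This contains Tillmann's criterion (Corollary~\ref{cor-lp}). If the triangulation may vary, the condition is also necessary.

\begin{theorem}\label{thm-complete}
Suppose $M$ is hyperbolic with one cusp, and let $S\subset M$ be a connected properly embedded surface with nonempty boundary. Then $S$ is essential and neither a fiber nor a semi-fiber if and only if it is isotopic to an angled spun-normal surface in some ideal triangulation of $M$.
\end{theorem}

In particular, the strict boundary slopes of $M$ are exactly the slopes of angled surfaces. We do not have a criterion of this kind that is exact for every surface in a \emph{fixed} triangulation. Saturation cannot be dropped from Theorem~\ref{thm-sat}: Section~\ref{sec-ex} gives an inessential vertex surface with nonempty boundary, no loops, and only one empty tetrahedron.

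\subsection{Methods}
The decomposition of the complement of a normal surface that we use is classical; see \cite{JR}. Tubes are discs of contact in the sense of Floyd and Oertel \cite{FO}, and the passage from the interior of a cone to its boundary has a counterpart in \cite{JO}. When no tetrahedron is empty, it is elementary that a surface without tubes is essential, and we claim no priority for this; compare \cite{KR1}. The work lies in the empty tetrahedra. We show that saturation forces their gluing equations to have a solution, in the spirit of \cite{Luo,Bra,OP}, and we use that solution as in \cite{ST}. Theorem~\ref{thm-angle} adapts the combinatorial area argument of Casson and Lackenby \cite{Lac1}.

\subsection{Outline of contents}
Section~\ref{sec-spun} describes the complement of a spun-normal surface, and Section~\ref{sec-glue} solves the gluing equations. Theorems~\ref{thm-sat} and~\ref{thm-cone} are proved in Sections~\ref{sec-sat} and~\ref{sec-cone}, and Theorems~\ref{thm-angle} and~\ref{thm-complete} in Sections~\ref{sec-angle} and~\ref{sec-complete}. Section~\ref{sec-ex} contains two examples.

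\section{Spun-normal surfaces and their complements}\label{sec-spun}

We use the conventions of \cite[\S2]{DG}; see \cite{Til1} for details. Thus $S$ meets each tetrahedron in finitely many parallel quads and in infinitely many triangles at each vertex, and it is determined by its $Q$-coordinates. Near a cusp, it consists either of finitely many spiraling annuli or of infinitely many vertex-linking tori. In the second case we identify the first of these tori with a component of $\partial M$, and we do not count any of them as part of $\Sh$.

\subsection{The spine}
The surface $S$ cuts each face into one hexagon and infinitely many four-sided regions. It cuts an empty tetrahedron into a \emph{central block}, which has four hexagons, and \emph{product blocks} lying between parallel normal discs. It cuts any other tetrahedron into product blocks and two \emph{wedges}. A wedge is the product of a hexagon with an interval, and it joins two paired faces.

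Put a middle disc in each product block, a copy of $\text{tripod}\times I$ in each wedge, and the cone on the 1-skeleton of a tetrahedron in each central block. These pieces form a simple polyhedron. Its singular set $\Gamma$ is a finite graph with one 4-valent vertex for each empty tetrahedron, and the circle components of $\Gamma$ are the loops of the support of $S$. Between consecutive spiraling annuli of $S$, the polyhedron ends in a half-open annulus. Truncate these ends, cap them with discs at the filled cusps, and discard everything beyond the first vertex-linking tori. The result is the \emph{spine} $P$.

Let $X$ be $N$ cut along $\Sh$, and write $\partial X=R\cup A$. Here $A$ consists of the annuli into which $\partial\Sh$ cuts $\partial N$, and $R$ consists of the frontier of $\Sh$ and the tori of $\partial N$ that $\Sh$ misses. Then $X$ is the mapping cylinder of a locally injective map $p\colon R\to P$, with $A$ lying over $\partial P$. The \emph{fibers} of $X\to P$ are arcs over the pages, tripods over the triple lines, and 4-pods over the vertices. The segments into which $S$ cuts the edges of $\T$ are fibers.

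A \emph{label} is a component of the preimage of $R$ in the universal cover of a component of $X$. We call $S$ \emph{tight} if every lifted arc fiber joins two different labels. In that case, the three or four labels at any point of the lifted singular set are all different.

A \emph{core} $Y$ is the part of $X$ lying over a regular neighborhood of one component of $\Gamma$ together with the disc pages attached to it. Its boundary is the union of $R_Y=R\cap Y$ and a family $A_Y$ of vertical annuli. Labels and tightness for $Y$ are defined using $R_Y$ and the universal cover of $Y$. We call $Y$ \emph{sound} if it is tight and both $R_Y$ and $A_Y$ are $\pi_1$-injective in $Y$. We will use two simple observations.
\begin{itemize}
\item A core containing a loop and no tube is sound. Indeed, it is a solid torus, and $A_Y$ is either three longitudinal annuli or one annulus winding three times.
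\item If $R_Y$ is $\pi_1$-injective but some annulus of $A_Y$ is not, then both boundary circles of that annulus bound disc components of $R_Y$.
\end{itemize}

\begin{lemma}\label{lem-glue}
If every core is sound, then $S$ is tight, and $R$ and all pages are $\pi_1$-injective in $X$.
\end{lemma}

\begin{proof}
A component of $X$ that misses $\Gamma$ is an $I$-bundle, and the claims are clear there. Cut any other component along the annuli $A_Y$. The pieces are cores and $I$-bundles over bounded surfaces other than discs, and the latter are also sound. So the universal cover is a tree of universal covers of pieces, glued along strips, and the pages are $\pi_1$-injective.

A label is a union of labels of pieces, glued along lines. The two boundary lines of a strip lie on different labels of either adjacent piece. Hence the graph recording this union immerses in the tree, and so embeds in it. Therefore each label is simply connected and contains at most one label of each piece.
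\end{proof}

\begin{lemma}\label{lem-ess}
Suppose $S$ is tight and $R$ is $\pi_1$-injective in $X$. Then $X$ is $\pi_1$-injective in $N$, and a path in the universal cover $\widetilde N$ made of consecutive arc fibers meets each lift of $\Sh$ at most once. Moreover, $\Sh$ is essential and $X$ is not an $I$-bundle.
\end{lemma}

\begin{proof}
By van Kampen's theorem, $R$ and $X$ are $\pi_1$-injective in $N$. So the lifts of $\Sh$ cut $\widetilde N$ into universal covers of components of $X$, arranged in a tree. By tightness, a path of consecutive arc fibers never backtracks in this tree.

An arc in $\partial N$ with endpoints on $\partial R$ is homotopic, fixing its endpoints, either into $\partial R$ or to an arc that crosses the annuli of $\partial N\setminus\partial R$ monotonically. In the second case its lift ends on two different lifts of $R$. Thus the frontier of $\Sh$ is boundary-incompressible, and it has no boundary-parallel annuli.

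A ball bounded by a component of the frontier would lift to $\widetilde N$ and contain a region with only one label, contrary to tightness. Suppose a closed component were parallel to a torus $T\subset\partial N$. Incompressible surfaces in $T\times I$ are standard, so the component of $X$ adjacent to $T$ would be a product. It has only two labels, so it would consist of product blocks, and a component of $\Sh$ would be vertex-linking. Hence $\Sh$ is essential. Finally $\Gamma\neq\emptyset$, since $S$ has a quad, so some component of $X$ has at least three labels.
\end{proof}

\subsection{Weightings}
A \emph{weighting} $c$ assigns an integer $c_F$ to each page $F$. It gives weights $c_{ij}$ to the edges of each empty tetrahedron, and hence three sums
\[
c_{01}+c_{23},\qquad c_{02}+c_{13},\qquad c_{03}+c_{12}.
\]
We call $c$ \emph{admissible} if in each empty tetrahedron the largest sum occurs at least twice. It is \emph{flat} in a tetrahedron if all three sums agree there.

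\begin{lemma}\label{lem-weights}
Let $c$ be admissible. For all large $k$, there is a spun-normal surface disjoint from $S$ that meets each fiber over each page $F$ in $2(c_F+k)$ points. It has a quad in an empty tetrahedron exactly when $c$ is not flat there. In particular, if $S$ is saturated then every admissible weighting is flat everywhere.
\end{lemma}

\begin{proof}
For large $k$ these even numbers satisfy the triangle inequalities in each hexagon, and so determine normal arcs there. Extend the arcs across the wedges as products, and take parallel discs in the product blocks. In a central block, admissibility is the four-point condition. So the six numbers are the distances between the leaves of a tree with four outer edges and a middle edge, all of nonnegative integer length. Use these lengths as the numbers of triangles and quads. The middle length is zero exactly when $c$ is flat.
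\end{proof}

\section{Saturated surfaces and the gluing equations}\label{sec-glue}

In this section we prove

\begin{proposition}\label{prop-tight}
A saturated surface is tight.
\end{proposition}

Let $m$ be the number of empty tetrahedra. Gluing them along the faces joined by edges of $\Gamma$ gives a closed oriented pseudo-manifold $K$. The edges of $K$ correspond to those boundary circles of pages that have corners. Each empty tetrahedron has shape parameters $z$, $z'=1/(1-z)$ and $z''=(z-1)/z$, indexed by its pairs of opposite edges. Let $Z\cong(\C\setminus\{0,1\})^m$ be the subvariety of $(\C^*)^{3m}$ consisting of all choices of shapes. For a page $F$, let $v_F\in\Z^{3m}$ count its corners, so that the monomial $z^{v_F}$ is the product of the shapes at those corners. Call $F$ \emph{interior} if it misses $A$.

\begin{lemma}\label{lem-solve}
If $S$ is saturated, there is a point $z\in Z$ with $z^{v_F}=1$ for every interior page $F$.
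\end{lemma}

\begin{proof}[Proof of Proposition~\ref{prop-tight} from Lemma~\ref{lem-solve}]
We build a flat $\C\mathbb P^1$-bundle on $X$ with a flat section over $R$ that takes different values at the two ends of each arc fiber. In the universal cover, this assigns to each label a point of $\C\mathbb P^1$, so tightness follows.

At each vertex of $\Gamma$, place the four sheets of $R$ at the vertices of an ideal tetrahedron with the shape given by $z$. Along the triple lines, transport by the unique M\"obius transformations that match the three sheets. This defines the bundle over a neighborhood of $\Gamma$. The holonomy around a boundary circle of a page fixes the two points given by the sides of the page, and as usual its multiplier is the product of the shapes at the corners of that circle. If the circle runs along a loop, the holonomy preserves three points and fixes two of them, so it is trivial.

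To extend over a page $F$, we must extend a class in $H^1(\partial_\Gamma F;\C^*_w)$ to $F$. Here $\partial_\Gamma F$ is the part of $\partial F$ on $\Gamma$, and the coefficients are twisted by inversion along loops that exchange the sides of $F$. As $X$ is oriented, these are the orientation-reversing loops of $F$. By Poincar\'e duality, the obstruction group $H^2(F,\partial_\Gamma F;\C^*_w)$ vanishes unless $F$ is interior. In that case it is $\C^*$, and the obstruction is the product $z^{v_F}=1$ of the boundary multipliers.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem-solve}]
Assume $m>0$, and let $\one=(1,1,1)$. Give $V=\bigoplus_\Delta\R^3/\R\one$, summed over the empty tetrahedra, the symplectic form
\[
\omega(u,v)=\sum_\Delta\det(u_\Delta,v_\Delta,\one).
\]
The vectors of the edges of $K$ are pairwise $\omega$-orthogonal \cite{NZ}. Indeed, each nonzero term comes from two edges of a common face, and cancels the term from the face glued to it. So the span $\Lambda_0\subset V$ of the $v_F$, for $F$ interior, is isotropic.

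Let $\Omega\subset V$ be the set of vectors whose largest coordinate in each tetrahedron occurs at least twice. It is a finite union of rational cones. Each cone lies in a Lagrangian subspace $L$, obtained by choosing one coordinate axis in each tetrahedron. The coordinates of $\sum c_Fv_F$ are the three sums of the weighting $c$, so Lemma~\ref{lem-weights} gives $\Lambda_0\cap\Omega=\{0\}$.

\emph{Step 1: there is a rational Lagrangian $\Lambda\supset\Lambda_0$ with $\Lambda\cap\Omega=\{0\}$.} If $\Lambda_0$ is not Lagrangian, then $\Lambda_0^\perp$ is not isotropic. So the finitely many isotropic subspaces $\Lambda_0+(L\cap\Lambda_0^\perp)$ are proper subspaces of $\Lambda_0^\perp$. Choose a rational $u\in\Lambda_0^\perp$ outside all of them. Then $\Lambda_0+\R u$ is isotropic and meets each $L$ only inside $\Lambda_0$. Now repeat.

\emph{Step 2: if $u_1,\dots,u_m\in\Z^{3m}$ project to a basis of $\Lambda$, then the map $\Phi=(z^{u_1},\dots,z^{u_m})\colon Z\to(\C^*)^m$ is onto.} Suppose a sequence leaves every compact subset of $Z$ while its image stays in a compact set. After normalizing and passing to a subsequence, the vectors $\log|z|\in\R^{3m}$ converge to some $y\neq0$ with $u_j\cdot y=0$ for all $j$. In each tetrahedron, $y$ is a nonnegative multiple of a cyclic permutation of $(-1,0,1)$. Since
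\[
u\cdot(-1,0,1)=\det\big(u,(0,-1,0),\one\big),
\]
there is a nonzero $a\in\Omega$ with $\omega(u_j,a)=0$ for all $j$. Then $a\in\Lambda^\perp=\Lambda$, a contradiction. So $\Phi$ is proper. Its fibers are compact affine varieties, hence finite. Its image is therefore a closed analytic set of dimension $m$, which is all of $(\C^*)^m$.

\emph{Step 3: signs.} The interior $v_F$ generate a subgroup of the free abelian group $\Z^{3m}/\langle\one_\Delta\rangle$. Take the first few $u_j$ to be integer combinations of these $v_F$ that project to a basis of this subgroup, and choose $z$ with $\Phi(z)=(1,\dots,1)$. Each interior $v_F$ differs from an integer combination of these $u_j$ by a vector
\[
\sum_\Delta k_\Delta\one_\Delta=\sum_{F'} c_{F'}v_{F'},
\]
where $c$ is a flat weighting. As $zz'z''=-1$, it remains to show that $\sum k_\Delta$ is even.

By flatness, the number $(c_{ij}+c_{ik}-c_{jk})/2$ depends only on the vertex $i$ of the tetrahedron, and these numbers agree across faces. So they define half-integers $t_x$ on the vertices $x$ of $K$. The weight $c_e$ of an edge $e$ is the sum of $t$ over its two ends, and $k_\Delta$ is the sum of $t$ over the four vertices of $\Delta$. The link of $x$ is a closed orientable surface, so its Euler characteristic $\chi_x$ is even. If it has $n_x$ vertices, then it has $2n_x-2\chi_x$ triangles. Thus
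\[
\sum_\Delta k_\Delta=\sum_x t_x(2n_x-2\chi_x)=2\sum_e c_e-\sum_x(2t_x)\chi_x,
\]
which is even.
\end{proof}

\section{Proof of Theorem~\ref{thm-sat}}\label{sec-sat}

We first derive the theorem and its corollary from the following, which is proved at the end of the section.

\begin{proposition}\label{prop-core}
If $S$ is saturated, then every core containing a vertex of $\Gamma$ is sound.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm-sat}]
If there is no tube, then all cores are sound, and $\Sh$ is essential by Lemmas~\ref{lem-glue} and~\ref{lem-ess}. The boundary of a tube runs once or three times around a loop, so there is no tube if all loops have infinite order.

Now suppose $N$ is irreducible and $\Sh$ is essential. Any torus of $\partial N$ missed by $\Sh$ is incompressible, as otherwise $N$ would be a solid torus containing a closed essential surface. So $R$ and $X$ are $\pi_1$-injective in $N$. The labels are then simply connected surfaces in $\widetilde N$, and none is a sphere.

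We claim that each lifted page is simply connected. Let $B$ be the union of the fibers over a simple closed curve in it. By Proposition~\ref{prop-tight}, $B$ is an annulus whose boundary circles lie on different labels. There they bound discs $D_0$ and $D_1$. As $\pi_2(N)=0$, the sphere $D_0\cup B\cup D_1$ bounds a compact region $W\subset\widetilde N$. A label entering the interior of $W$ would be contained in $W$, and so would be a sphere. Thus $W$ is a union of fibers and meets only two labels. By tightness it misses the singular set. So it is the $I$-bundle over a disc in the page, which proves the claim.

If a loop had finite order, then by the claim every page incident to it would be a disc. The part of $R$ over the loop and these discs would consist of spheres, which is impossible.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor-rigid}]
Clearly $S$ is saturated. Suppose $F$ is a tube. The weighting that is $1$ on $F$ and $0$ elsewhere is flat. Apply Lemma~\ref{lem-weights} to it and to the zero weighting, with the same $k$. The two surfaces have the same nonempty boundary on the unfilled tori. They are both multiples of $S$, so they have the same $Q$-coordinates. But after capping off, their Euler characteristics differ by $2$: the first has two more discs over $F$, and over the loop both consist of annuli. So there is no tube, and Theorem~\ref{thm-sat} applies.
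\end{proof}

For the rest of the section, $S$ is saturated, $Y$ is a core containing a vertex, and $G=\pi_1(Y)$. Labels now refer to the universal cover $\widetilde Y$, and a \emph{junction} is a lift to $\widetilde Y$ of a vertex of $\Gamma$. By Proposition~\ref{prop-tight}, the four labels at a junction are different. The two labels joined by a lift of an annulus of $A_Y$ occur together at some junction.

\begin{lemma}\label{lem-center}
Suppose $G$ acts on a tree $T$, and the labels are mapped equivariantly to vertices of $T$. Suppose that any two labels joined by a lift of an annulus of $A_Y$ are sent to vertices at distance $2$. Then $G$ fixes a vertex $o$ such that, at every junction, the four segments from $o$ to the images of the labels meet pairwise only in $o$.
\end{lemma}

\begin{proof}
Weight each disc page of $Y$ by the distance in $T$ between the labels on the two sides of any lift. Give all other pages weight $2$. Distances in a tree satisfy the four-point condition, so this weighting is admissible. By Lemma~\ref{lem-weights} it is flat. This says that the four points at each junction span a star, possibly with degenerate arms, whose center is the median of any three of them. Adjacent junctions share three labels, and so have the same center. The preimage of $\Gamma$ in $\widetilde Y$ is connected, since $\Gamma\cap Y$ carries $G$. So all junctions have the same center, and $G$ fixes it.
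\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop-core}]
Suppose $D$ is a compressing disc for $R_Y$. Its lifts cut $\widetilde Y$ into \emph{pieces}, which are the vertices of a tree $T_0$. Let $T$ be the bipartite graph on pieces and labels, in which a label is joined to each piece it meets. The pieces meeting a given label span a subtree of $T_0$, and each edge of $T_0$ lies in exactly one such subtree. The graph $T$ is obtained by replacing each of these subtrees by the cone on its vertices, so $T$ is a tree. (This is the tree of cylinders construction of \cite{GL}.) Each lifted annulus lies in one piece and joins two different labels. So Lemma~\ref{lem-center} applies and gives a fixed vertex $o$.

\emph{Case 1: $o$ is a piece.} Then $G$ fixes a vertex of $T_0$. So $D$ separates $Y$, and the side $Y_2$ not covered by $o$ is simply connected. The component of $\partial Y_2$ containing $D$ is a sphere. It contains an annulus of $A_Y$, because $\partial D$ is essential in $R_Y$. A lift of this annulus joins two labels adjacent to a piece other than $o$. The segments from $o$ to these two labels share their first edge, contrary to Lemma~\ref{lem-center}.

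\emph{Case 2: $o$ is a label.} Then $o$ is the whole preimage of a component $R_0$ of $R_Y$. By Lemma~\ref{lem-center}, $o$ is not a leaf of $T$, so $\partial D\subset R_0$. Hence every other label lies in a single piece. Also, $o$ lies on the segment of length two between the labels of any lifted annulus. So exactly one of those two labels is $o$.

Consider any $G$-invariant partition of the labels in which $\{o\}$ is a class. Lemma~\ref{lem-center} applies to the star with one leaf for each class, and gives the following alternative:
\begin{itemize}
\item[($*$)] either the four labels at each junction lie in four different classes, or some $G$-invariant class contains at least three labels at each junction.
\end{itemize}

Color the pieces alternately black and white, and first use the partition into $\{o\}$, black labels, and white labels. There are at most three classes. So by ($*$) one color, say black, is $G$-invariant and accounts for at least three labels at each junction. Thus $D$ separates $Y$ into a black side $Y_1$ and a white side $Y_2$. There is no annulus of $A_Y$ in $Y_2$, since otherwise some junction would have both $o$ and a white label. As $\partial D$ is essential, the surface $R_0\cap Y_2$ has positive genus, and so $H^1(Y_2;\Z/2)\neq0$.

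Hence there is a surjection $\phi\colon G=\pi_1(Y_1)*\pi_1(Y_2)\to\Z/2$ vanishing on $\pi_1(Y_1)$. The black pieces correspond to the cosets of $\pi_1(Y_1)$. So $\phi$ splits the black labels into two classes, which $G$ exchanges. For this finer partition, both options in ($*$) fail: three black labels cannot lie in different classes, and neither black class is invariant.

So $R_Y$ is incompressible, and hence $\pi_1$-injective. If some annulus $B$ of $A_Y$ is not $\pi_1$-injective, then it forms a sphere in $\partial Y$ together with two disc components of $R_Y$. Build a tree from one central vertex as follows. For each lift of this sphere, attach an edge that forks into two leaves, one for each of its labels. Attach every other label directly to the center as a leaf. Lemma~\ref{lem-center} applies. But at a junction along a lift of $B$, two labels lie beyond a fork and the other two do not, so they do not span a star. This contradiction shows that $Y$ is sound.
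\end{proof}

\section{Proof of Theorem~\ref{thm-cone}}\label{sec-cone}

Clearly (a) implies (b), and (b) implies (c) by Theorem~\ref{thm-sat}. Assume (c). Since $M$ is irreducible and has boundary, $\pi_1(M)$ is torsion-free, so no surface with support $Q$ has a tube. Here we work with the noncompact surfaces, including any vertex-linking tori, lifted to $\widetilde M$. By Proposition~\ref{prop-core} and Lemmas~\ref{lem-glue} and~\ref{lem-ess}, every surface with support $Q$ has these properties:
\begin{itemize}
\item[(i)] each edge of $\widetilde\T$ meets each component at most once;
\item[(ii)] each component is a plane;
\item[(iii)] each lifted page is simply connected.
\end{itemize}
Let $x_0\in C(Q)$ be any nonzero surface. We will show that (i) holds for $x_0$ and that its lifted components are simply connected. Every page contains a segment of an edge, so $x_0$ is then tight, and it is essential by Lemma~\ref{lem-ess}.

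Fix a surface $x_1$ with support $Q$, and put $x_t=x_0+tx_1$. Identify each edge of $\T$ with $\R$ so that an integral solution $x$ crosses it at $\Z+\frac12$, with the hexagon of one chosen adjacent face at $0$. The hexagon of any other adjacent face then sits at a sum of shifts, which is a linear function of $x$. Within a face, normal arcs join points that are equally far from the hexagon in the direction of a common vertex. For rational $t>0$, we draw an integral multiple $nx_t$ with all positions divided by $n$. We call its crossing points with an edge \emph{sheets}.

Let $\gamma$ be a path of normal arcs in the lift of $x_0$, starting at position $s_0$ on some edge. To \emph{follow} $\gamma$ in $x_t$ from position $s$ is to use the same arc types in the same faces. The successive positions have the form $\pm s+a+bt$, and $\gamma$ can be followed exactly when finitely many strict affine inequalities hold. They hold at $(t,s)=(0,s_0)$. So they hold on $[0,t_0]\times J$, for some rational $t_0>0$ and some bounded open interval $J$ containing $s_0$. If $\gamma$ returned to its first edge at a different position, the same would be true for $(t,s)$ near $(0,s_0)$, contrary to (i). So (i) holds for $x_0$.

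Now let $\gamma$ be simple and closed, so that it meets each edge at most once. Fix a rational $t\in(0,t_0]$ and an integral multiple $nx_t$. By (i) and (ii), following $\gamma$ from any sheet in $J$ gives a simple closed curve, which bounds a unique disc in its component. The curves from consecutive sheets cobound a vertical annulus over a simple closed curve in a lifted page. By (iii), that curve bounds a disc in the page, so the two discs are separated only by product blocks. Hence the discs for all sheets in $J$ are made of normal discs of the same types, arranged in the same way.

Let $D$ be this common pattern for $t=t_0$ and some large $n$. Let $J_D(t)$ be the set of $s\in J$ from which the whole 1-skeleton of $D$ can be followed in $x_t$. By (i), following it from a sheet produces a copy of $D$. The set $J_D(t)$ is an open interval cut out by finitely many inequalities $\pm s+a+bt>0$, so its length is continuous in $t$.

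Suppose $t>0$ is rational and $J_D(t)$ is nonempty. For all large $n$ with $nx_t$ integral, it contains a sheet, and therefore contains every sheet in $J$. So $J_D(t)=J$. By continuity, $J_D(t)=J$ for all $t\in[0,t_0]$. In particular $D$ can be followed in $x_0$ from $s_0$, so $\gamma$ bounds a disc there. Thus the lifted components of $x_0$ are simply connected, which proves (a). \qed

\section{Angles}\label{sec-angle}

Theorem~\ref{thm-angle} follows from Lemmas~\ref{lem-glue} and~\ref{lem-ess} together with

\begin{proposition}\label{prop-angle}
If $S$ is angled, then every core is sound.
\end{proposition}

\begin{proof}
A tube has no corners, so there are no tubes. Thus we need only consider a core $Y$ containing a vertex. It retracts to the 2-complex $P_Y$ formed by $\Gamma\cap Y$ and the disc pages. Consider an edge path in the trivalent graph $p^{-1}(\Gamma)\subset R_Y$ whose image is a null-homotopic loop in $P_Y$. We claim that it is homotopic in $R_Y$, fixing its endpoints, to a constant path. This shows both that $R_Y$ is $\pi_1$-injective and that $Y$ is tight.

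Choose a counterexample and a van Kampen diagram for its image, with the fewest 2-cells and then the shortest boundary. The diagram is reduced and is not a point. Give a corner of angle $\theta$ the interior angle $\pi-\theta$. Each 2-cell then has curvature $2\pi-\sum\theta\le0$. As the diagram is reduced, two corners that are adjacent at a vertex come from different edges of one face of a tetrahedron. These edges share an endpoint, so the two interior angles sum to at least $\pi$.

An interior vertex has at least three corners. If it has exactly three, they come from the three edges at a vertex of a tetrahedron. In all cases its total angle is at least $2\pi$, so its curvature is nonpositive.

A boundary vertex with disconnected link has nonpositive curvature. Consider one with connected link, other than the base point. It is not the tip of a spur, since then the path would backtrack. It does not have just one corner, since then the path would run along a copy of that 2-cell in $R_Y$ and could be pushed across it. So its total angle is at least $\pi$, and its curvature is nonpositive. The base point has curvature at most $\pi$. But the total curvature is $2\pi$ by the combinatorial Gauss--Bonnet theorem \cite{MW}. This proves the claim.

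Finally, suppose $R_Y$ has a disc component. Collapsing its boundary to a point gives a vertex link in $K$ which is a sphere, with say $n$ vertices and $2n-4$ triangles. All but one of the vertices come from disc pages. Summing the angles gives $2\pi(n-1)\le\pi(2n-4)$, which is false. So $A_Y$ is $\pi_1$-injective.
\end{proof}

The following form of the test does not mention pages. Tillmann's criterion \cite[\S6.4]{Til2} is the case where all angles are nonnegative.

\begin{corollary}\label{cor-lp}
Suppose $\T$ has real dihedral angles that agree on opposite edges, sum to $\pi$ at each vertex of each tetrahedron, and sum to $2\pi$ around each edge. Suppose they are nonnegative in the empty tetrahedra, and vanish on the two edges missed by the quads of $S$ in every other tetrahedron. Then $S$ is essential in $M$.
\end{corollary}

\begin{proof}
The blocks divide a disc page into polygons. Give a polygon the dihedral angle at each edge of $\T$, a right angle at the center of each hexagon, and the angle $\pi-\theta$ at a corner with dihedral angle $\theta$. The hypotheses say that each $k$-gon has angle sum $(k-2)\pi$, and that each interior vertex has total angle $2\pi$. By Gauss--Bonnet, the angles $\theta$ at the corners sum to $2\pi$. So $S$ is angled.
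\end{proof}

\section{Proof of Theorem~\ref{thm-complete}}\label{sec-complete}

An angled surface is essential, and by Lemma~\ref{lem-ess} it is not a fiber or semi-fiber. Conversely, let $S$ be connected and essential with nonempty boundary, and neither a fiber nor a semi-fiber. If $S$ bounds a twisted $I$-bundle, replace it by the one-sided core of that bundle; the double of an angled surface is angled. Let $X$ be $M$ cut along $S$, with $\partial X=R\cup A$ as before. No component of $X$ is now an $I$-bundle.

In this section, a \emph{spine} is any simple polyhedron $P$ for which $X$ is the mapping cylinder of a map $p\colon R\to P$ with the local models of Section~\ref{sec-spun}. Being angled is a property of the spine. Proposition~\ref{prop-angle}, Lemma~\ref{lem-glue}, and the first two conclusions of Lemma~\ref{lem-ess} use only this structure. The theorem follows from the next two lemmas.

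\begin{lemma}\label{lem-spine}
The manifold $X$ has an angled spine.
\end{lemma}

\begin{lemma}\label{lem-realize}
Given an angled spine $P$ of $X$, there is an ideal triangulation of $M$ in which $S$ is spun-normal with spine $P$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem-spine}]
By the characteristic submanifold theorem and Thurston's uniformization theorem (see \cite{Mor}), there are disjoint essential annuli with boundary in $R$ that cut $X$ into pieces $Y$ of three kinds. Calling the cutting annuli and the components of $A$ \emph{vertical}, these are:
\begin{enumerate}
\item $I$-bundles with horizontal boundary $Y\cap R$;
\item solid tori whose meridian crosses the vertical annuli $k\ge3$ times;
\item pieces which, after removing the vertical annuli, have a complete finite-volume hyperbolic metric with totally geodesic boundary.
\end{enumerate}
We build a spine in each piece, bounded by the cores of the vertical annuli. These cores are homotopically nontrivial, so no page containing one is a disc. Hence we need only consider the disc pages inside each piece.

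In case (a), take the middle surface. In case (b), $Y$ is a bundle over the circle whose fiber is a polygon with $k$ vertical sides, and whose monodromy is a rotation. Choose a trivalent tree in the polygon with one leaf on each vertical side, and connect it to its rotated image by flips. The trees sweep out a spine with one vertex for each flip. Give angle $\pi$ to the edge removed and the edge created by a flip, and angle $0$ to the other four. A disc page is swept out by an edge between its creation and its removal, so its angles sum to $2\pi$.

In case (c), Kojima's theorem decomposes $Y$ into convex truncated hyperideal polyhedra, in which the vertical annuli appear as edges of length zero \cite{Koj,FP}. As in the proof of \cite[Theorem~2.2]{Lac2}, cone each polyhedron from a vertex, and interpolate between the two triangulations of each face by flat tetrahedra, one for each flip. The dihedral angles at each vertex of each tetrahedron sum to at most $\pi$, and every edge of positive length has total angle $2\pi$. Take the dual spine, whose disc pages are dual to those edges.
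\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem-realize}]
We will reglue $X$ so that its fibers join up into trees running out to the cusp. The space of these trees will be dual to the triangulation.

Attach $A\times[0,\infty)$ to $X$, and extend $R$, $P$ and $p$. Then $\mathrm{int}(M)=X/\sigma$ and $S=R/\sigma$ for a free involution $\sigma$ of $R$. We may conjugate $\sigma$ by any isotopy of $R$ without changing this pair.

Choose a direction on $\partial M$ transverse to $\partial S$. It makes one boundary circle of each annulus of $A$ \emph{initial} and the other \emph{terminal}. The same terms apply to the ends of $R$, and $\sigma$ exchanges the two kinds. Let $U\subset R$ be the union of the added collars of the initial ends. For $x\in U$, let $\tau x$ be the other endpoint of its fiber.

Call the situation \emph{exceptional} if some component of $R$ has no terminal end. As $S$ is connected, in this case $R=R_-\sqcup R_+$, where all ends of $R_-$ are initial and all ends of $R_+$ are terminal. Two of the three sheets along a triple line lie on the same component of $R$, so some page has both sides on the same component. Reversing the direction if necessary, we may assume this component is $R_+$.

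\emph{Step 1: embedding most of $R$ in $P$.} Choose a finite graph $\beta\subset R$ that meets $U$ in $\partial U$ and misses $\tau U$. We require that the complement of $U\cup\beta$ consist of a collar of each terminal end, together with one disc in $R_-$ in the exceptional case. In that case we also make $\beta$ pass through a point $b\in R_+$ whose fiber is an arc with both ends on $R_+$.

In general position, $p|_\beta$ has finitely many double points, none at $p(b)$. At each of them, strands on opposite sides of a page cross. Every page has boundary on $\Gamma$, as no component of $X$ is an $I$-bundle. So we can join the double point to $\Gamma$ by a path in the page that avoids $p(U)$ and $p(b)$. Push a thin neighborhood of this path out across $\Gamma$, on both sides of the page at once. Beyond $\Gamma$ the two sides lie over different sheets of $P$, so this removes the double point and creates no new ones.

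We may therefore assume $p$ is injective on $U\cup\beta$. As $p$ is locally injective, it is injective on the union $B$ of $U$ and a thin regular neighborhood of $\beta$. Put $E=R\setminus B$. Then \emph{every fiber has at most one endpoint outside $E$}.

\emph{Step 2: regluing.} Conjugate $\sigma$ so that it carries the closures of the collars in $E$ into $\mathrm{int}(U)$, with $\sigma\tau$ moving each point of $U$ at least one unit farther out. In the exceptional case, arrange also that $\sigma$ carries the disc in $E$ to a small disc about $b$. The subsurface $R_0=R\setminus(E\cup\sigma E)$ is compact, $\sigma$-invariant, and contained in $B$. After a perturbation, the graph $p^{-1}(\Gamma)$ meets its image under $\sigma$ transversely and away from the vertices. All these intersections lie in the interior of $R_0$.

The fibers join up under $\sigma$ into \emph{leaves}. A fiber with an endpoint in $\sigma E$ is an arc whose other endpoint lies in a collar of $E$. So a leaf that exits a fiber through $E$ continues as an unbranched ray out to the cusp. Tracing such a ray backwards, we reach a fiber with no endpoint in $\sigma E$ after finitely many steps. By Step 1, each leaf is therefore obtained by attaching rays either to one fiber, or to two fibers joined at a point of $R_0/\sigma$.

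Consequently the space of leaves $\Sigma$ is obtained from the compact polyhedron $P\setminus p(\sigma E)$ by identifying $p(x)$ with $p(\sigma x)$ for all $x\in R_0$. It is a simple polyhedron without boundary. Indeed, away from $p(R_0)$ it looks like $P$. Along $\partial R_0$, one of the two identified sheets ends, so it again looks like $P$. Over the interior of $R_0$, it is a plane with walls on both sides, attached along transverse graphs.

The leaves are lines over the regions of $\Sigma$ and have three ends over its triple lines. Its vertices are of two kinds: the vertices of $P$, and the crossings of the two graphs. Over a crossing, the leaf is two tripods joined at a point of $S$. These are the standard local models, so $\Sigma$ is a simple spine of $M$.

\emph{Step 3: the regions of $\Sigma$ are discs.} By Proposition~\ref{prop-angle} and Lemmas~\ref{lem-glue} and~\ref{lem-ess}, the lifted pages and the lifts of $S$ in $\widetilde M$ are simply connected, and a lifted line meets each lift of $S$ at most once. Two rays going to the same lifted cusp cross a common lift of $S$. So the two ends of a lifted line go to different cusps.

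Let $\gamma$ be a two-sided simple closed curve in a region of $\Sigma$. The lines over $\gamma$ form an annulus, so $\gamma$ represents an element of $\pi_1(M)$ fixing two different cusps of $\widetilde M$. As $M$ is hyperbolic, this element is trivial, and the annulus lifts to $\widetilde M$. Since its lines meet each lift of $S$ at most once, the lifted annulus is a stack of vertical annuli over simple closed curves in lifted pages. These curves bound discs in their pages. The $I$-bundles over the discs also stack up, because a curve in a plane bounds only one disc. Their union is a family of lines parametrized by a disc, so $\gamma$ is null-homotopic in its region. Hence every region is a disc.

The singular set of $\Sigma$ is now connected. It is not a circle, since $\pi_1(M)$ is infinite. So $\Sigma$ is a special spine, and it is dual to an ideal triangulation in which each tetrahedron is a union of leaves. Each point where $S$ crosses the leaf over a vertex of $\Sigma$ lies in a normal disc of the corresponding tetrahedron. This disc is a quad if the point joins two tripods, and is a triangle otherwise. Thus $S$ is spun-normal. Its complement has the original fibers, so its spine is $P$.
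\end{proof}

\section{Examples}\label{sec-ex}

\subsection{The 2-fusion link}
Dunfield and Garoufalidis \cite[\S8]{DG} study a three-component hyperbolic link whose exterior has a triangulation with eight tetrahedra. One maximal cone is spanned by
\[
S_1=(0,1,0,1,1,0,0,0),\quad S_2=(0,2,0,0,0,1,0,2),\quad S_3=(1,0,1,0,0,0,1,0).
\]
They show that each surface in the interior of this cone has boundary on all three tori, and is determined up to scale by its slopes on the last two. So Corollary~\ref{cor-rigid} applies when those two tori are filled, and the capped-off surfaces are themselves essential.

The proof of the corollary shows that there is no tube after filling, and hence none before filling. By Theorems~\ref{thm-sat} and~\ref{thm-cone}, every nonzero surface in the closed cone is essential in the link exterior. This includes $S_1$, $S_2$ and $S_3$, which do not span isolated rays and have quads in only three of the eight tetrahedra.

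\subsection{An inessential vertex surface}
Take a tetrahedron $abcd$ and its mirror image $a'b'c'd'$, and glue their faces by
\[
abc\to a'b'c',\qquad abd\to a'b'd',\qquad acd\to c'd'a',\qquad bcd\to d'b'c'.
\]
There is one vertex. There are two edges, namely $ab$ of degree two and another of degree ten, so the vertex link is a torus. A single quad in $abcd$ missing $ab$ and $cd$ satisfies the $Q$-matching equations, and so gives a vertex surface $S$.

The complex $K$ is the tetrahedron $a'b'c'd'$ with the gluings $a'b'c'\to a'b'd'$ and $a'c'd'\to c'd'b'$. The graph $\Gamma$ is connected and has a vertex, so there are no loops and no tubes. The complex $K$ has one vertex and two edges. The edge $a'b'$ belongs to a disc page with one corner. Let $F$ be the page of the other edge.

Let $X_0$ be the component of $X$ containing $\Gamma$. Since $K$ has one vertex, $R\cap X_0$ is connected. If $S$ were closed, then the component of $X$ adjacent to $\partial M$ would contain $\Gamma$ and meet two components of $R$. So $S$ has nonempty boundary. Hence $X_0$ meets $A$, and therefore so does $F$.

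In the universal cover of $X_0$, the boundary of the disc page still closes up after one corner. So each lift of the central block has its face $a'b'c'$ joined to its own face $a'b'd'$, and the labels at $c'$ and $d'$ coincide. Thus the fibers over $F$ are homotopic into $R$. One of them is an essential arc in $A$, so $S$ is not essential.

\end{document}
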